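\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inr}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Gaussian Multi-Bubble Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Gaussian Multi-Bubble Theorem of Milman and Neeman, including uniqueness: for $2 \le q \le n+1$, among all partitions of $\R^n$ into $q$ cells with given positive Gaussian measures, the Gaussian perimeter is smallest exactly for the Voronoi partitions generated by $q$ equidistant points. Neither the existence nor the regularity of minimizing clusters is used.

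As in Z.~Wang's recent work on the sphere, the main step is a sharp bound on the first moments of the cells. In Gauss space, this bound follows from the Poincar\'e inequality on a convex cone and a dimension count. It makes a simple quantity monotone along the heat flow, and the theorem is obtained by letting the time tend to zero.
\end{abstract}

\section{Introduction}

Write $\varphi_t(x) := (2\pi t)^{-n/2} e^{-|x|^2/(2t)}$ for the heat kernel on $\R^n$, so that $\gamma := \varphi_1\, dx$ is the standard Gaussian measure. A Borel set $U \subset \R^n$ has Gaussian perimeter
\[
P_\gamma(U) := \sup \Big\{ \int_U (\dv X - \inr{x}{X})\, d\gamma \; : \; X \in C_c^\infty(\R^n;\R^n),\ |X| \le 1 \Big\}.
\]
Let $\Phi$ be the standard normal distribution function, and set $\I := \Phi' \circ \Phi^{-1}$. A halfspace of measure $a$ has perimeter $\I(a)$, and by the theorem of Sudakov--Tsirelson \cite{ST} and Borell \cite{Borell}, no set does better:
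\begin{equation} \label{eq:single}
P_\gamma(U) \ge \I(\gamma(U)).
\end{equation}

By a \emph{$q$-partition} we mean a tuple $\Omega = (\Omega_1,\ldots,\Omega_q)$ of disjoint Borel sets, its cells, which cover $\R^n$ up to a null-set. We put
\[
\gamma(\Omega) := (\gamma(\Omega_i))_{i=1}^q \in \Delta := \Big\{ v \in [0,1]^q : \sum_i v_i = 1 \Big\}, \qquad P_\gamma(\Omega) := \frac12 \sum_{i=1}^q P_\gamma(\Omega_i),
\]
and call $\Omega$ a \emph{$q$-cluster} if $P_\gamma(\Omega) < \infty$. A cluster is \emph{simplicial} if there are distinct equidistant points $x_1,\ldots,x_q \in \R^n$ such that $\Omega_i = \{ x : |x - x_i| < |x - x_j| \ \forall j \ne i \}$ for all $i$.

Our purpose is to give a short proof of the two main results of Milman and Neeman \cite{MN}.

\begin{theorem}[Gaussian Multi-Bubble Theorem] \label{thm:main}
Let $2 \le q \le n+1$ and $v \in \interior \Delta$. Simplicial $q$-clusters of measure $v$ exist in $\R^n$, and all have the same perimeter $I_m(v)$. Every $q$-cluster $\Omega$ with $\gamma(\Omega) = v$ satisfies $P_\gamma(\Omega) \ge I_m(v)$.
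\end{theorem}

\begin{theorem}[Uniqueness] \label{thm:unique}
If $P_\gamma(\Omega) = I_m(v)$ in Theorem \ref{thm:main}, then $\Omega$ agrees with a simplicial cluster up to null-sets.
\end{theorem}

\subsection{Previously Known and Related Results}

\begin{itemize}
\item The proof in \cite{MN} takes a minimizing cluster, shows by a second variation argument that its interfaces are flat, and deduces a differential inequality for the isoperimetric profile. It depends on the regularity theory of Almgren, Taylor, White and Colombo--Edelen--Spolaor, and on Schauder estimates for the curvature near quadruple points. Heilman \cite[Section 2]{Heilman} gave a shortened argument without the differential inequality. It still rests on the flatness of a minimizer and on the second variation formula with its triple-junction terms.

\item Milman and Xu \cite{MX} proved that flat, regular, stationary Gaussian partitions are stable, by means of a Brascamp--Lieb inequality on their interfaces. This is minimality to second order only.

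\item Several recent preprints treat the spherical and Euclidean multi-bubble conjectures \cite{WangNoncritical,Wang,Critical1,Critical2}. The work closest to ours is that of Wang \cite{Wang}. He shows on $\mathbb{S}^n$ that the value of an assignment problem is concave in the Gram matrix of its sites, derives a sharp first-moment inequality, and converts it into a differential inequality along the M\"obius orbit of a cluster. To obtain the concavity, he cancels the flux through each interface by a rotation and then applies a covariance bound there. One can pass from spheres to Gauss space by letting the dimension tend to infinity (see \cite{Corneli} for $q=3$), but the equality cases are lost in this limit.
\end{itemize}

The proof below is a Gaussian counterpart of Wang's. The route from concavity through first moments to perimeter, and the idea of exploiting the rotational freedom, are to be credited to \cite{Wang}. Our contribution is a direct Gaussian argument in which each of these steps is brief. The interface measures of the model are strictly log-concave functions of its position, and this reduces the cancellation of fluxes to a comparison of two dimensions. The M\"obius orbit is replaced by the heat flow, whose small-time limit is handled by Fatou's lemma. Uniqueness then follows in a few lines.

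\subsection{A Moment Inequality and the Heat Flow}

Consider first a single set. The elementary bound $|\int_U x\, d\gamma| \le \I(\gamma(U))$ and the equation $\I'' = -1/\I$ imply that $\I(1_U * \varphi_t)/\sqrt t$ is a subsolution of the heat equation. Computations of this kind are familiar from the semigroup and stochastic approaches to Gaussian isoperimetry \cite{BakryLedoux,CarlenKerce,Eldan}.

For $q$ cells, it was discovered in \cite{MN} that $J := \sqrt2\, I_m$ satisfies
\begin{equation} \label{eq:intro-pde}
\nabla^2 J = -L^{-1}, \qquad \tr L = J,
\end{equation}
where $L = L(v)$ is a positive-definite matrix built from the interface measures of the simplicial cluster. We reprove this below. The matching moment bound concerns the matrix $M$ with rows $\int_{\Omega_i} x\, d\gamma$, and reads
\begin{equation} \label{eq:intro-moment}
\tr (M^T L(v)^{-1} M) \le J(v) \qquad \text{whenever } \gamma(\Omega) = v .
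\end{equation}
An inequality of similar shape is used in the double-bubble argument of \cite{MN}, with $L$ built from the interfaces of $\Omega$ itself. In \eqref{eq:intro-moment}, $L$ depends only on $v$, and $\Omega$ is an arbitrary measurable partition.

\subsection{Ingredients of Proof}

Apart from calculus and It\^o's formula, we use three classical results: the Gaussian Poincar\'e inequality on a convex set, De Giorgi's description of sets of finite perimeter, and \eqref{eq:single}. The last of these serves only to dominate an integrand.

Section \ref{sec:model} expresses $J$ through the expected maximum of a Gaussian vector, and Section \ref{sec:prelim} states the first two classical results. In Section \ref{sec:concave} we vary the covariance of the Gaussian vector and obtain \eqref{eq:intro-moment}. Theorems \ref{thm:main} and \ref{thm:unique} are proved in Sections \ref{sec:proof} and \ref{sec:unique}, and Section \ref{sec:remarks} records two extensions.

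\section{Model Simplicial Clusters} \label{sec:model}

Let $E := \{ z \in \R^q : \sum_i z_i = 0 \}$ and $d := \dim E = q-1$. The vectors $e_{ij} := e_i - e_j$ span $E$. Gradients, Hessians and inverses in the variables $\lambda \in E$ and $v \in \Delta$ are all taken on $E$. Define the cones
\[
V_i := \{ z \in E : z_i > z_j \ \forall j \ne i \}, \qquad K_{ij} := \{ z \in E : z_i = z_j = \max_k z_k \} \quad (i \neq j).
\]
The facets of $V_i$ are the $K_{ij}$, with inner unit normals $e_{ij}/\sqrt2$. For a linear map $B$ from $\R^n$ onto $E$ and $\lambda \in E$, let $\Omega(B,\lambda)$ be the cluster with cells $\{ x : Bx + \lambda \in V_i \}$.

The simplicial clusters are exactly the $\Omega(B,\lambda)$ with $BB^T = \Id$. Indeed, if $\bar e_i$ is the projection of $e_i$ onto $E$, the equidistant configurations are those of the form $x_i = o + r B^T \bar e_i$ with $o \in \R^n$, $r > 0$ and $BB^T = \Id$, and the point $x_i$ nearest to $x$ is the one for which $(Bx - Bo)_i$ is largest. Such a $B$ exists if and only if $q \le n+1$.

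Let $Z$ be a standard Gaussian vector in $E$. For a symmetric operator $C \ge 0$ on $E$ and $v \in \Delta$, set
\begin{equation} \label{eq:def}
G_C(\lambda) := \E \max_i\, (\lambda + C^{1/2} Z)_i, \qquad J_C(v) := \inf_{\lambda \in E} \big\{ G_C(\lambda) - \inr{\lambda}{v} \big\}.
\end{equation}
This is the usual dual form of a semi-discrete transport problem, but we only need the formula.

Suppose that $C > 0$, let $\rho_C$ be the density of $C^{1/2}Z$, and put
\[
\Psi_i(\lambda) := \int_{V_i} \rho_C(z - \lambda)\, dz, \qquad w_{ij}(\lambda) := \frac{1}{\sqrt2} \int_{K_{ij}} \rho_C(z-\lambda)\, d\Haus^{d-1}(z) > 0 .
\]
As a convolution with $\rho_C$, the function $G_C(\lambda)$ is smooth in $(C,\lambda)$ and obeys the heat equation
\begin{equation} \label{eq:heatC}
\frac{d}{dt} G_{C+tS} = \frac12 \tr (S\, \nabla^2 G_{C+tS})
\end{equation}
for every $S$ in the space $\Sym(E)$ of symmetric operators. Differentiating \eqref{eq:def} in a direction $\theta \in E$ gives $\partial_\theta G_C = \sum_i \theta_i \Psi_i$. By the divergence theorem on $V_i$,
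\begin{equation} \label{eq:hessG}
\nabla \Psi_i = \sum_{j \ne i} w_{ij}\, e_{ij}, \qquad \text{and so} \qquad \nabla^2 G_C = D\Psi = \sum_{i<j} w_{ij}\, e_{ij} e_{ij}^T > 0 .
\end{equation}
By Jensen's inequality,
\[
G_C(\lambda) - \inr{\lambda}{v} \ge \max_i \lambda_i - \inr{\lambda}{v} \ge (\min_i v_i)(\max_i \lambda_i - \min_i \lambda_i).
\]
Hence $0 \le J_C \le G_C(0)$ on $\Delta$. Moreover, for $v \in \interior \Delta$ the infimum in \eqref{eq:def} is attained at a single point $\lambda(C,v)$, the unique solution of $\Psi(\lambda) = v$. By the implicit function theorem, $\lambda(C,v)$ and $J_C(v)$ are smooth in $C > 0$ and $v \in \interior \Delta$. We abbreviate
\[
J := J_{\Id}, \qquad \lambda(v) := \lambda(\Id,v), \qquad L(v) := \nabla^2 G_{\Id}(\lambda(v)).
\]

\begin{proposition}[Model Profile] \label{prop:model}
Equations \eqref{eq:intro-pde} hold on $\interior \Delta$. A simplicial cluster $\Omega(B,\lambda)$, $BB^T = \Id$, has measure $v$ if and only if $\lambda = \lambda(v)$, and its perimeter is then $I_m(v) := J(v)/\sqrt2$.
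\end{proposition}

\begin{proof}
Take $C = \Id$. Since $\lambda(v)$ is a critical point in \eqref{eq:def}, we have $\nabla J(v) = -\lambda(v)$. As $\lambda(\cdot)$ is the inverse of $\Psi$, it follows that $\nabla^2 J = -L^{-1}$. Differentiating the Gaussian density gives $\nabla \Psi_i(\lambda) = \E [ Z\, 1_{\{\lambda + Z \in V_i\}} ]$. So at $\lambda = \lambda(v)$, where $\Psi(\lambda) = v$, \eqref{eq:hessG} yields
\begin{equation} \label{eq:Jmoment}
J(v) = \sum_i \E \big[ Z_i\, 1_{\{\lambda + Z \in V_i\}} \big] = \sum_i \inr{e_i}{\nabla \Psi_i} = 2 \sum_{i<j} w_{ij} = \tr L(v).
\end{equation}
Finally, $\gamma$ is a product of Gaussian measures on $B^T E$ and $\ker B$, so $\Omega(B,\lambda)$ has measure $\Psi(\lambda)$ and perimeter $\sqrt2 \sum_{i<j} w_{ij}(\lambda)$.
\end{proof}

It remains to prove that $J(\gamma(\Omega)) \le \sqrt2\, P_\gamma(\Omega)$. The next lemma gives this with a worse constant, and gives the right constant when $\Omega$ consists of two halfspaces.

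\begin{lemma} \label{lem:crude}
\hfill
\begin{enumerate}[(i)]
\item $0 < J(\gamma(\Omega)) \le 2 P_\gamma(\Omega)$ for every cluster with $\gamma(\Omega) \in \interior \Delta$.
\item $J$ is upper semi-continuous on $\Delta$, and $J(a e_i + (1-a) e_j) \le \sqrt2\, \I(a)$ for $i \ne j$ and $0 < a < 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among events $F$ of probability $v_i$, the quantity $\E[Z_i 1_F]$ is largest when $F$ is a superlevel set of $Z_i$. Since $\Var Z_i \le 1$, it is at most $\I(v_i)$. Thus $0 < J(v) \le \sum_i \I(v_i)$ by \eqref{eq:Jmoment}, and we apply \eqref{eq:single} to each cell.

(ii) $J$ is an infimum of affine functions, hence upper semi-continuous. The expression minimized in \eqref{eq:def} makes sense for $\lambda \in \R^q$ and is unaffected by adding a constant to all coordinates, so any $\lambda \in \R^q$ may be used. Let $r := \Phi^{-1}(a)$, take $\lambda_i = \sqrt2\, r$ and $\lambda_j = 0$, and send the other coordinates to $-\infty$. Since $N := (Z_i - Z_j)/\sqrt2$ is standard normal, the limit is
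\[
\E \max (\sqrt2\, r + Z_i, Z_j) - \sqrt2\, r a = \sqrt2\, \big( \E (r + N)_+ - r \Phi(r) \big) = \sqrt2\, \I(a). \qedhere
\]
\end{proof}

\section{Classical Preliminaries} \label{sec:prelim}

The first result is the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL}, applied in the affine hull of $K$ after approximating $1_K$ by smooth positive log-concave functions. It is trivial for $k = 0$.

\begin{theorem}[Poincar\'e Inequality] \label{thm:poincare}
Let $K \subset E$ be a closed convex set of dimension $k$, let $\lambda \in E$, and let $\mu$ be the probability measure on $K$ proportional to $e^{-|z-\lambda|^2/2}\, d\Haus^k(z)$. Then $\Var_\mu(g) \le \int |\nabla g|^2\, d\mu$ for every smooth Lipschitz function $g$ on $E$.
\end{theorem}

The second result involves no minimality assumption. See \cite[Theorems 15.5 and 15.9]{Maggi} for (i) and \cite[Theorem 4.17]{AFP} for (ii). Note that a set of finite Gaussian perimeter has locally finite Euclidean perimeter.

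\begin{theorem}[Structure of Sets of Finite Perimeter] \label{thm:degiorgi}
\hfill
\begin{enumerate}[(i)]
\item Let $U$ have locally finite perimeter and reduced boundary $\partial^* U$. Then $P_\gamma(U) = \int_{\partial^* U} \varphi_1\, d\Haus^{n-1}$. For every $x \in \partial^* U$, the sets $(U-x)/s$ converge in $L^1_{\rm loc}$, as $s \downarrow 0$, to a halfspace whose boundary contains the origin.
\item If $\Omega$ is a cluster, then $\Haus^{n-1}$-almost every point of $\partial^* \Omega_i$ lies in $\partial^* \Omega_j$ for some $j \ne i$.
\end{enumerate}
\end{theorem}

At a point of $\partial^* \Omega_i \cap \partial^* \Omega_j$ the two limiting halfspaces are essentially disjoint. They are therefore complementary, and all other cells vanish in the limit. We will also use that $P_\gamma$ is lower semi-continuous under $L^1_{\rm loc}$ convergence, which is immediate from its definition as a supremum.

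\section{Concavity and the Moment Inequality} \label{sec:concave}

\subsection{Log-concavity of the interface measures}

\begin{lemma} \label{lem:logconcave}
For every $C > 0$ and $i \ne j$, the Hessian $\nabla^2 \log w_{ij}$ is negative-definite at every point of $E$.
\end{lemma}

\begin{proof}
After a linear change of variables, it suffices to treat
\[
w(\lambda) := \int_K e^{-|z-\lambda|^2/2}\, d\Haus^{d-1}(z), \qquad K := C^{-1/2} K_{ij}.
\]
Fix $\lambda$ and a unit vector $\theta$, let $\mu$ be as in Theorem \ref{thm:poincare}, and let $\ell(z) := \inr{\theta}{z} - \int \inr{\theta}{\cdot}\, d\mu$. Then
\[
\partial_\theta^2 \log w(\lambda) = \Var_\mu(\ell) - 1 \le 0 .
\]
Suppose that equality holds. Apply Theorem \ref{thm:poincare} to $\ell + \epsilon \eta$ with $\eta \in C_c^\infty(E)$. The terms of first order in $\epsilon$ must cancel, so $\int (\partial_\theta \eta - \ell \eta)\, d\mu = 0$. Substituting $\eta = \xi e^{\ell^2/2}$, we get
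\[
\int (\partial_\theta \xi)\, e^{\ell^2/2}\, d\mu = 0 \qquad \forall \xi \in C_c^\infty(E).
\]
Thus the measure $e^{\ell^2/2} \mu$ is invariant under translations along $\theta$, and so is its support $K$. As $0 \in K$, both $z := C^{1/2}\theta \neq 0$ and $-z$ lie in $K_{ij}$. But then $\max_k z_k = z_i = \min_k z_k$, which is impossible for a non-zero vector of $E$.
\end{proof}

\subsection{Concavity in the covariance}

The following is the main step. We write a variation of $C$ as $A + A^T$. The antisymmetric part of $A$ (the rotational freedom of \cite{Wang}) and the variation of $\lambda$ are then at our disposal, and together they supply one parameter for each of the $\binom q2$ interfaces.

\begin{proposition}[Strict Concavity] \label{prop:concave}
For every $v \in \interior \Delta$, the function $C \mapsto J_C(v)$ has negative-definite Hessian at every $C > 0$.
\end{proposition}

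\begin{proof}
Fix $C > 0$, let $\lambda := \lambda(C,v)$, and for $S \in \Sym(E)$ let $H(S) := \frac{d^2}{dt^2}\big|_{t=0} J_{C+tS}(v)$. Given a linear map $A : E \to E$ and a vector $c \in E$, put $S := A + A^T$. For small $t$,
\[
J_{C+tS}(v) \le G_{C+tS}(\lambda + tc) - \inr{\lambda + tc}{v},
\]
with equality at $t = 0$. Choose orthonormal coordinates on $E$, indexed by $\alpha,\beta$. By \eqref{eq:heatC}, each $t$-derivative of $G_{C+tS}(\lambda+tc)$ amounts to applying the constant-coefficient operator
\[
\frac12 \tr(S \nabla^2) + \partial_c = \sum_\alpha D_\alpha \partial_\alpha, \qquad D_\alpha := \sum_\beta A_{\beta\alpha} \partial_\beta + c_\alpha .
\]
Comparing second derivatives at $t=0$ and using \eqref{eq:hessG}, we obtain
\begin{equation} \label{eq:Hbound}
H(A + A^T) \le \sum_{\alpha,\beta} D_\alpha D_\beta\, \partial_\alpha \partial_\beta G_C(\lambda) = \sum_{i<j} \big( \partial_{A e_{ij}} + \inr{c}{e_{ij}} \big)^2 w_{ij}(\lambda).
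\end{equation}

Let $\mathcal N$ be the space of pairs $(A,c)$ which solve the $\binom q2$ linear equations
\begin{equation} \label{eq:noflux}
\partial_{A e_{ij}} w_{ij}(\lambda) + \inr{c}{e_{ij}}\, w_{ij}(\lambda) = 0 \qquad (i<j).
\end{equation}
For $(A,c) \in \mathcal N$, we expand the squares in \eqref{eq:Hbound} and substitute the value of $\inr{c}{e_{ij}}$ from \eqref{eq:noflux}. This gives
\[
H(A + A^T) \le \sum_{i<j} w_{ij}(\lambda)\, \partial^2_{A e_{ij}} \log w_{ij}(\lambda).
\]
If $A = 0$, then \eqref{eq:noflux} forces $c = 0$. If $A \ne 0$, then some $A e_{ij}$ is non-zero. Hence, by Lemma \ref{lem:logconcave},
\begin{equation} \label{eq:negative}
H(A + A^T) < 0 \qquad \forall (A,c) \in \mathcal N \setminus \{0\}.
\end{equation}
Since $H(0) = 0$, the linear map $\mathcal N \ni (A,c) \mapsto A + A^T \in \Sym(E)$ is injective. On the other hand,
\[
\dim \mathcal N \ge d^2 + d - \binom{q}{2} = \frac{d(d+1)}{2} = \dim \Sym(E).
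\]
The map is therefore onto, and \eqref{eq:negative} says that $H(S) < 0$ for all $S \ne 0$.
\end{proof}

\begin{corollary} \label{cor:tangent}
For all $v \in \interior \Delta$ and $C \ge 0$,
\[
J_C(v) \le \tfrac12 J(v) + \tfrac12 \tr (C L(v)),
\]
with equality only if $C = \Id$.
\end{corollary}

\begin{proof}
Let $C \ne \Id$ and $h(t) := J_{(1-t)\Id + tC}(v)$. This function is continuous on $[0,1]$, because $|G_{C_1} - G_{C_2}| \le \E |(C_1^{1/2} - C_2^{1/2})Z|$ uniformly in $\lambda$. By Proposition \ref{prop:concave}, $h'' < 0$ on $[0,1)$, so $h(1) < h(0) + h'(0)$. Since $\lambda(v)$ is a critical point in \eqref{eq:def}, equation \eqref{eq:heatC} gives $h'(0) = \frac12 \tr((C - \Id)L(v))$. Now use $h(0) = J(v) = \tr L(v)$.
\end{proof}

\subsection{The moment inequality}

Let $\Omega$ be a $q$-partition with $v := \gamma(\Omega) \in \interior \Delta$. Let $M = M(\Omega)$ be the $q \times n$ matrix with rows $\int_{\Omega_i} x\, d\gamma$. The rows sum to zero, so $M$ maps $\R^n$ into $E$. Define the \emph{moment deficit}
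\[
\delta(\Omega) := J(v) - \tr \big( M^T L(v)^{-1} M \big).
\]

\begin{theorem}[Moment Inequality] \label{thm:moment}
Every $q$-partition with $\gamma(\Omega) \in \interior \Delta$ satisfies $\delta(\Omega) \ge 0$.
\end{theorem}

\begin{proof}
Write $L = L(v)$, and set $B := L^{-1} M$, $C := BB^T$ and $\kappa := \tr(M^T L^{-1} M)$. Then $\kappa = \tr(B^T M) = \tr(CL)$. Under $\gamma$, the vector $Bx$ has the same law as $C^{1/2}Z$. So for every $\lambda \in E$,
\begin{equation} \label{eq:assign}
\kappa + \inr{\lambda}{v} = \sum_i \int_{\Omega_i} (Bx + \lambda)_i\, d\gamma \le \int \max_k\, (Bx+\lambda)_k\, d\gamma = G_C(\lambda).
\end{equation}
Taking the infimum over $\lambda$ and applying Corollary \ref{cor:tangent}, we find
\begin{equation} \label{eq:chain}
\kappa \le J_C(v) \le \tfrac12 J(v) + \tfrac12 \kappa .
\end{equation}
Hence $\kappa \le J(v)$.
\end{proof}

\section{Proof of the Multi-Bubble Theorem} \label{sec:proof}

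Fix a $q$-cluster $\Omega$ with $\gamma(\Omega) = v \in \interior \Delta$. For $y \in \R^n$ and $t > 0$, let
\[
\Omega^{y,t} := \frac{\Omega - y}{\sqrt t}, \qquad u(y,t) := \gamma(\Omega^{y,t}) = \big( 1_{\Omega_i} * \varphi_t (y) \big)_{i=1}^q \in \interior \Delta .
\]
We will compare both $J(v)$ and $P_\gamma(\Omega)$ with
\[
F(t) := \frac{1}{\sqrt t} \int_{\R^n} J(u(y,t))\, \varphi_{1-t}(y)\, dy, \qquad 0 < t < 1 .
\]

\begin{lemma}[Monotonicity] \label{lem:monotone}
For all $0 < t < 1$,
\[
F(t) = J(v) + \int_t^1 \!\! \int_{\R^n} \frac{\delta(\Omega^{y,s})}{2 s^{3/2}}\, \varphi_{1-s}(y)\, dy\, ds .
\]
\end{lemma}

\begin{proof}
The function $u$ is smooth, and $\partial_t u = \frac12 \Delta_y u$, where $\Delta_y$ is the Laplacian. Differentiating the heat kernel gives $D_y u = M(\Omega^{y,t})/\sqrt t$. Let $f := J(u)/\sqrt t$. By the chain rule, the equation $\nabla^2 J = -L^{-1}$ and Theorem \ref{thm:moment},
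\[
\Big( \frac12 \Delta_y - \partial_t \Big) f = \frac{J(u)}{2t^{3/2}} - \frac{\tr \big( (D_y u)^T L(u)^{-1} D_y u \big)}{2 \sqrt t} = \frac{\delta(\Omega^{y,t})}{2 t^{3/2}} \ge 0 .
\]
Let $W$ be a Brownian motion in $\R^n$ started at $0$, and let $\tau$ be the minimum of $1-t$ and the first time at which $|W| = R$. By It\^o's formula,
\[
\E f(W_\tau, 1-\tau) = f(0,1) + \E \int_0^\tau \Big( \frac12 \Delta_y - \partial_t \Big) f\, (W_r, 1-r)\, dr .
\]
Here $f(0,1) = J(v)$. Now let $R \to \infty$. On the left we use that $f$ is bounded on $\R^n \times [t,1]$, and on the right we use monotone convergence.
\end{proof}

\begin{lemma}[Small-Time Limit] \label{lem:limit}
$\displaystyle \limsup_{t \downarrow 0} F(t) \le \sqrt2\, P_\gamma(\Omega)$.
\end{lemma}

\begin{proof}
Let $\sigma := \frac12 \sum_i \Haus^{n-1}|_{\partial^* \Omega_i}$. By Theorem \ref{thm:degiorgi} and scaling,
\[
P_\gamma(\Omega) = \int \varphi_1\, d\sigma, \qquad P_\gamma(\Omega^{y,t}) = \sqrt t \int \varphi_t(x-y)\, d\sigma(x).
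\]
The second quantity is finite for $t<1$, since $\varphi_t(\cdot - y)/\varphi_1$ is then bounded. By Lemma \ref{lem:crude}(i), the ratio
\[
Q(y,t) := J(\gamma(\Omega^{y,t})) \,/\, P_\gamma(\Omega^{y,t})
\]
lies in $(0,2]$. Using Tonelli's theorem and the identity
\[
\varphi_t(x-y)\, \varphi_{1-t}(y) = \varphi_1(x)\, \varphi_{t(1-t)}\big(y - (1-t)x\big),
\]
we may write
\begin{equation} \label{eq:Fratio}
F(t) = \iint Q(y,t)\, \varphi_t(x-y)\, \varphi_{1-t}(y)\, dy\, d\sigma(x) = \iint Q(y_t,t)\, d\gamma(z)\, \varphi_1(x)\, d\sigma(x),
\end{equation}
where $y_t = y_t(x,z) := (1-t)x + \sqrt{t(1-t)}\, z$.

By Theorem \ref{thm:degiorgi}, $\sigma$-almost every $x$ belongs to $\partial^* \Omega_i \cap \partial^* \Omega_j$ for some $i \ne j$. Fix such an $x$ and any $z$. As $t \downarrow 0$, the clusters
\[
\Omega^{y_t,t} = \frac{\Omega - x}{\sqrt t} + \sqrt t\, x - \sqrt{1-t}\, z
\]
converge in $L^1_{\rm loc}$, hence in $L^1(\gamma)$. In the limiting cluster, cells $i$ and $j$ are complementary halfspaces and the other cells are empty. It thus has measure $a e_i + (1-a) e_j$ and perimeter $\I(a) > 0$ for some $a \in (0,1)$. By Lemma \ref{lem:crude}(ii) and the lower semi-continuity of perimeter,
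\[
\limsup_{t \downarrow 0} Q(y_t,t) \le \frac{J(a e_i + (1-a) e_j)}{\I(a)} \le \sqrt2 .
\]
The measure $d\gamma(z)\, \varphi_1(x)\, d\sigma(x)$ has finite total mass $P_\gamma(\Omega)$, so the assertion follows from \eqref{eq:Fratio} and Fatou's lemma applied to $2 - Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements about simplicial clusters are contained in Proposition \ref{prop:model}, which also gives $J(v) = \sqrt2\, I_m(v)$. Letting $t \downarrow 0$ in Lemma \ref{lem:monotone}, and using Lemma \ref{lem:limit} and Theorem \ref{thm:moment}, we conclude that
\begin{equation} \label{eq:deficit}
\sqrt2\, \big( P_\gamma(\Omega) - I_m(v) \big) \ge \int_0^1 \!\! \int_{\R^n} \frac{\delta(\Omega^{y,s})}{2 s^{3/2}}\, \varphi_{1-s}(y)\, dy\, ds \ge 0 .
\end{equation}
This is the required inequality.
\end{proof}

\section{Uniqueness of Minimizers} \label{sec:unique}

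\begin{lemma} \label{lem:equality}
A $q$-partition with $\gamma(\Omega) \in \interior \Delta$ and $\delta(\Omega) = 0$ is simplicial up to null-sets.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:moment}. Since $\kappa = J(v)$, both inequalities in \eqref{eq:chain} are equalities, and Corollary \ref{cor:tangent} gives $BB^T = C = \Id$. For $\lambda = \lambda(v)$, both ends of \eqref{eq:assign} now equal $J(v) + \inr{\lambda}{v}$. Hence $(Bx+\lambda)_i = \max_k (Bx+\lambda)_k$ for almost every $x \in \Omega_i$. As $B$ is onto, ties occur only on a null-set. So $\Omega$ agrees with $\Omega(B,\lambda)$ up to null-sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
If $P_\gamma(\Omega) = I_m(v)$, then \eqref{eq:deficit} shows that $\delta(\Omega^{y,s}) = 0$ for some $y$ and $s$. By Lemma \ref{lem:equality}, $\Omega^{y,s}$ is simplicial up to null-sets. Translations and dilations preserve the class of simplicial clusters, so the same is true of $\Omega = y + \sqrt s\, \Omega^{y,s}$.
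\end{proof}

\section{Concluding Remarks} \label{sec:remarks}

\subsection{More than $n+1$ cells}

The assumption $q \le n+1$ was needed only for simplicial clusters to exist. The bound $\sqrt2\, P_\gamma(\Omega) \ge J(\gamma(\Omega))$ holds for all $q \ge 2$ and $n \ge 1$ when $\gamma(\Omega) \in \interior \Delta$. For $q > n+1$ it is strict, by Section \ref{sec:unique}, and the method does not identify the minimizers.

\subsection{Unequal surface tensions}

Proposition \ref{prop:concave} allows us to take the tangent plane at any $C_0 > 0$. The numbers $s_{ij} := |C_0^{1/2} e_{ij}|$ are the edge lengths of an arbitrary non-degenerate simplex. For every cluster with $\gamma(\Omega) = v \in \interior \Delta$, the same proof gives
\begin{equation} \label{eq:tensions}
\sum_{i<j} s_{ij} \int_{\partial^* \Omega_i \cap \partial^* \Omega_j} \varphi_1\, d\Haus^{n-1} \ge J_{C_0}(v),
\end{equation}
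with equality exactly when $\Omega = \Omega(B,\lambda)$ up to null-sets and $BB^T = C_0$. For three cells, a Gaussian theorem with unequal interface weights appears in the work of Qin \cite[Theorem 5.8]{Qin}.

To obtain \eqref{eq:tensions}, let $J$ and $L$ stand for $J_{C_0}$ and $\nabla^2 G_{C_0}(\lambda(C_0,v))$. The computations of Section \ref{sec:model} then give $\nabla^2 J = -L^{-1}$, $J = \tr(C_0 L)$, and
\[
J(v) \le \|C_0\|_{\rm op}^{1/2} \sum_i \I(v_i), \qquad J(a e_i + (1-a) e_j) \le s_{ij}\, \I(a).
\]
Corollary \ref{cor:tangent} holds with equality only at $C = C_0$, and Theorem \ref{thm:moment} and Lemma \ref{lem:monotone} are unchanged. In Lemma \ref{lem:limit}, $Q$ is still bounded, and its upper limit is at most $s_{ij}$ on $\partial^* \Omega_i \cap \partial^* \Omega_j$. This proves \eqref{eq:tensions}, and Section \ref{sec:unique} shows that equality forces the stated form. Conversely, for a cluster of that form both sides of \eqref{eq:tensions} equal $\sum_i \int_{\Omega_i} (Bx)_i\, d\gamma$, the left-hand side by the divergence theorem and the right-hand side as in \eqref{eq:Jmoment}.

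\end{document}
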